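\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\HE}{\mathcal H_{\mathrm E}}
\newcommand{\dimE}{\dim_{\mathrm E}}
\newcommand{\nH}{\nabla_{\mathrm H}}
\newcommand{\CH}{C^{1,\alpha}_{\mathrm H}}

\title{On spheres and regular surfaces in Carnot groups:\\ Euclidean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
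\maketitle

\paragraph*{Abstract}
We study how large an intrinsically regular subset of a Carnot group can be from the Euclidean point of view.

First, in every Carnot group of topological dimension $n$ we find the largest Euclidean Hausdorff dimension of the unit sphere of a homogeneous distance. It equals $n-1/\sigma$, where $\sigma$ is an integer that can be read off the group law. Thus spheres need not be rectifiable in the Euclidean sense, and they are rectifiable for all homogeneous distances exactly when $\sigma=1$.

Second, we find the largest Euclidean dimension of a $\CH$-surface, in every step and every codimension, and we show that in the first Heisenberg group the critical Hausdorff measure can be positive. This answers two questions of Magnani and Mirmina.

As an application, we determine the groups of step 2 that carry unrectifiable spheres. Among them are the free groups of rank at least four.

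\section{Introduction}

A Carnot group $\G$ of topological dimension $n$ carries two geometries: the Euclidean one of its exponential coordinates, and the intrinsic one of a homogeneous distance, see Section \ref{sec:prel}. We denote by $\kappa$ the step of $\G$, by $Q$ its homogeneous dimension, and by $\dimE$ the Euclidean Hausdorff dimension. \textbf{Throughout the paper $\kappa\geq2$.} For arbitrary sets the two Hausdorff dimensions are related by the sharp inequalities of \cite{BRSC,BTW}. Much less is known about the Euclidean size of sets that are \emph{regular} in the intrinsic sense.

The most basic examples are spheres. Antonelli and Merlo proved in \cite[Corollary 1.5]{AM} that the spheres of every homogeneous distance are intrinsically $C^1$-rectifiable, and they pointed out that the Euclidean counterpart of this statement is open. For sub-Finsler distances, Euclidean rectifiability was conjectured by Breuillard and Le Donne \cite{BLD} in connection with the volume growth of nilpotent groups. The main general results are due to Le Donne and Nicolussi Golo \cite{LDNG}. They proved that a sphere is a Lipschitz hypersurface near any point at which the left-invariant horizontal fields, the right-invariant ones and the generator of the dilations span the tangent space. They also gave examples of cusps, and of fractal spheres in graded groups that are not stratified. To our knowledge, no unrectifiable sphere was known in a Carnot group.

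A second class of examples consists of the intrinsically regular surfaces introduced in \cite{FSSC}, see Definition \ref{def:surface}. Kirchheim and Serra Cassano \cite{KSC} found a $C^1_{\mathrm H}$-hypersurface of Euclidean dimension $5/2$ in the Heisenberg group $\mathbb H^1$. Recently, for $0\le\alpha<1$, Magnani and Mirmina \cite{MM} built in every Carnot group $\CH$-surfaces of codimension $k$ with Euclidean dimension at least $n-k+(1-\alpha)/2$, and they proved that this value is optimal for hypersurfaces in step 2. They asked for the optimal value in higher step and in higher codimension. They also asked whether, in step 2 and for $\alpha>0$, a hypersurface can have positive measure in the critical dimension.

The answer for spheres is governed by the following invariant. Here $L_p$ and $R_p$ are the left and right translations, $V_j$ are the layers of the Lie algebra, and $E(p):=\frac{d}{d\lambda}\big|_{\lambda=1}\delta_\lambda p$ generates the dilations.

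\begin{definition}[Two-sided step]\label{def:sigma}
For $j\geq1$ and $p\in\G$ let $W_j:=V_1\oplus\dots\oplus V_j$ and
\[
F_j(p):=dL_p(W_j)+dR_p(W_j)+\R E(p)\subseteq T_p\G .
\]
The \emph{two-sided step} $\sigma\in\{1,\dots,\kappa\}$ of $\G$ is the least $j$ such that $F_j(p)=T_p\G$ for some $p\in\G$.
\end{definition}

\subsection{Main results}

We write $\HE^s$ for the Euclidean Hausdorff measures and $\cS^h$ for the intrinsic spherical measures. A set is \emph{Euclidean rectifiable} if $\HE^{n-1}$-almost all of it is covered by countably many Lipschitz images of $\R^{n-1}$. Our first result is proved at the end of Section \ref{sec:spheres}.

\begin{theorem}\label{thm:spheres}
Let $\G$ be a Carnot group of two-sided step $\sigma$, and let $d$ be a homogeneous distance on $\G$.
\begin{enumerate}
\item The unit sphere of $d$ has Euclidean dimension at most $n-1/\sigma$. If $\sigma=1$, it is Euclidean rectifiable.
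\item For every $\varepsilon>0$ there is a homogeneous distance $d'$, with $d\le d'\le(1+\varepsilon)d$, whose unit sphere $S$ satisfies $\dimE S=n-1/\sigma$. Moreover $0<\cS^{Q-1}(S)<\infty$, and
\[
\cS^{Q-1}(S\cap A)=0\qquad\text{whenever }\dimE A<n-1/\sigma .
\]
\end{enumerate}
In particular, the spheres of \textbf{all} homogeneous distances on $\G$ are Euclidean rectifiable if and only if $\sigma=1$.
\end{theorem}

Thus the sufficient condition of \cite{LDNG}, required at a single point, is also necessary. When $\sigma\geq2$ the failure is complete: the sphere in item 2 is intrinsically rectifiable by \cite{AM}, but its surface measure vanishes on every Euclidean rectifiable set. We stress that $d'$ is not claimed to be a length distance. The sub-Finsler conjecture of \cite{BLD} is \textbf{not} settled here; we only show that any proof of it must use more than homogeneity and the triangle inequality.

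Let us turn to surfaces. Set $n_j:=\dim V_j$, and fix $1\le k\le n_1$ and $\alpha\in[0,1]$. Let $\omega_1\le\dots\le\omega_n$ be the list in which $1$ appears $n_1-k$ times, $1+\alpha$ appears $k$ times, and each $j\geq2$ appears $n_j$ times. Define an increasing function $\varphi:[0,n]\to[0,Q+k\alpha]$ and a number $D$ by
\begin{equation}\label{eq:D}
\varphi(s):=\omega_1+\dots+\omega_m+(s-m)\omega_{m+1}\quad\text{for }m\le s\le m+1,\qquad D=D(k,\alpha):=\varphi^{-1}(Q-k).
\end{equation}
The proof of the second result occupies Sections \ref{sub:upper} and \ref{sub:lower}.

\begin{theorem}\label{thm:surfaces}
Let $\G$ be a Carnot group, $1\le k\le n_1$ and $\alpha\in[0,1]$.
\begin{enumerate}
\item Every $\CH$-surface $\Sigma$ of codimension $k$ satisfies $\dimE\Sigma\le D$. If its tangent subgroups are \textbf{complemented}, then $\HE^D$ is finite on the compact subsets of $\Sigma$, and $\HE^D(\Sigma)=0$ when $\alpha=0$.
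\item There is a closed $\CH$-surface $\Sigma$ of codimension $k$ such that $\dimE\Sigma=D$, and $\cS^{Q-k}(\Sigma\cap A)=0$ whenever $\dimE A<D$. If $\G$ has a $k$-dimensional horizontal subgroup, as is always the case for $k=1$, then $\Sigma$ can be chosen with complemented tangent subgroups and $\cS^{Q-k}(\Sigma)>0$.
\end{enumerate}
\end{theorem}

As we check in Section \ref{sec:appl},
\begin{equation}\label{eq:values}
D(1,\alpha)=n-\frac{1+\alpha}{\kappa}\quad\text{in every group},\qquad
D(k,\alpha)=n-k+(1-\alpha)\min\Big\{\frac k2,\frac{n_2}{1+\alpha}\Big\}\quad\text{in step 2}.
\end{equation}
For $k=1$ and $\kappa=2$ we recover the value found in \cite{MM}. That paper also shows that $C^{1,1}_{\mathrm H}$-hypersurfaces are Euclidean rectifiable in step 2; by \eqref{eq:values} this fails in every group of higher step. For $\alpha=0$ the function $\varphi$ is the lower comparison function of \cite{BTW}. Hence $C^1_{\mathrm H}$-surfaces can be as large as arbitrary sets of intrinsic dimension $Q-k$.

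The third result, proved in Section \ref{sub:critical}, answers the second question of \cite{MM}. It concerns $\mathbb H^1$ only, and we do not know whether it extends to every group.

\begin{theorem}\label{thm:critical}
For every $\alpha\in(0,1)$ there is a $\CH$-hypersurface in $\mathbb H^1$ that contains a compact set $K$ with $0<\HE^{3-(1+\alpha)/2}(K)<\infty$.
\end{theorem}

\medskip

We conclude with some comments on the proofs. In \cite{AM}, the Hausdorff measure of an intrinsic graph is not estimated directly. It is compared with the measure of the projection of the graph on a fixed subgroup, on which the symmetries of $\G$ act with a known Jacobian, and the estimates are made on that subgroup. Dilations then turn a statement about almost every level set of the distance into a statement about every sphere. In Section \ref{sec:proj} we use the projection estimate \eqref{eq:proj} and this dilation argument, and we make similar comparisons with three reference measures: the Haar measure of a subgroup, the measure on the space of dilation orbits, and the conditional measures of a map. Once the surface measure is dominated by a reference measure, it remains to bound a Euclidean energy of the latter.

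We bound these energies for random series of bumps, following the potential-theoretic method of \cite{Kahane,Hunt}. For spheres the main difficulty is that the random function has to be a norm. We prove that the Hebisch--Sikora norm \cite{HS} satisfies the triangle inequality with a definite margin away from $V_1$, see Lemma \ref{lem:margin}. It can therefore absorb a perturbation that is Lipschitz under \emph{both} left and right multiplication. (In $\mathbb H^1$, norms were perturbed by Euclidean Lipschitz functions in \cite{LDNG}.) Such perturbations come from Lipschitz functions for a sub-Riemannian structure on the space of dilation orbits, and the generic step of this structure is exactly $\sigma$.

\section{Preliminaries}\label{sec:prel}

We write $a\lesssim b$ if $a\le Cb$, where $C$ does not depend on the points, the scales or the random choices under consideration. We write $a\approx b$ if $a\lesssim b\lesssim a$.

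\subsection{Carnot groups}

We refer to \cite{LD} for the basic facts recalled here. We identify $\G$ with its Lie algebra $V_1\oplus\dots\oplus V_\kappa$ through the exponential map, so that $p^{-1}=-p$. The dilation $\delta_\lambda$ acts on $V_j$ as multiplication by $\lambda^j$, and $Q=\sum_jjn_j$. We write $p_j$ for the component of $p$ in $V_j$, and $p':=p-p_1$. The Lebesgue measure $\cL^n$ is a Haar measure.

We fix a Euclidean norm $|\cdot|$ for which the layers are orthogonal. Every nonlinear term of the Baker--Campbell--Hausdorff series is an iterated bracket applied to $[a,b]$. So, after multiplying $|\cdot|$ by a large constant, we may assume that
\begin{equation}\label{eq:small}
|[a,b]|\le\tfrac12|a||b|\quad\text{for all }a,b,\qquad |a\cdot b-a-b|\le|[a,b]|\quad\text{for }|a|,|b|\le1 .
\end{equation}

\begin{definition}[Homogeneous norms and distances]
A \emph{homogeneous norm} is a continuous function $N:\G\to[0,\infty)$ that vanishes only at $0$ and satisfies $N(\delta_\lambda p)=\lambda N(p)$, $N(p^{-1})=N(p)$ and $N(pq)\le N(p)+N(q)$. The associated \emph{homogeneous distance} is $N(p^{-1}q)$, and the unit sphere is $S_N:=\{N=1\}$.
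\end{definition}

Every homogeneous norm satisfies $N(p)\approx\sum_j|p_j|^{1/j}$, and every $p$ is joined to $0$ by a horizontal curve of length $\lesssim N(p)$. We fix a homogeneous distance $d$, with norm $\|\cdot\|$ and closed balls $B(p,r)$, and we use it to define $\cS^h$. A different choice changes $\cS^h$ by a bounded factor.

\begin{definition}[Polar coordinates]
Let $\Sp:=\{|p|=1\}$. The map $(r,u)\mapsto\delta_ru$ is a diffeomorphism from $(0,\infty)\times\Sp$ onto $\G\setminus\{0\}$. We denote its inverse by $(N_0,\theta)$, and we set $N_0(0):=0$. The function $\chi(p):=|\theta(p)'|$, with $\chi(0):=0$, is dilation invariant and vanishes exactly on $V_1$.
\end{definition}

\subsection{Regular surfaces}

Let $f$ be a continuous $\R^k$-valued function on an open subset of $\G$. We denote by $\nH f(p):V_1\to\R^k$ its derivative along the left-invariant horizontal fields. We say that $f$ is of class $\CH$ if $\nH f$ is continuous and locally $\alpha$-H\"older with respect to $d$. Integrating along a horizontal curve from $p$ to $q$, we get, for $p$ in a compact set and $q$ close to $p$,
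\begin{equation}\label{eq:taylor}
|f(q)-f(p)-\nH f(p)(p^{-1}q)_1|\lesssim d(p,q)^{1+\alpha}.
\end{equation}
Moreover, the left-hand side is $o(d(p,q))$, uniformly on compact sets, also when $\alpha=0$.

\begin{definition}[$\CH$-surfaces]\label{def:surface}
A set $\Sigma\subseteq\G$ is a \emph{$\CH$-surface of codimension $k$} if near each of its points it is the zero set of an $\R^k$-valued function $f$ of class $\CH$ with $\nH f$ surjective. Its \emph{tangent subgroup} at $p$ is $\W:=\ker\nH f(p)\oplus V_2\oplus\dots\oplus V_\kappa$. We call $\W$ \emph{complemented} if $\G=\W\cdot\LL$ and $\W\cap\LL=\{0\}$ for a homogeneous subgroup $\LL$.
\end{definition}

Such an $\LL$ is a $k$-dimensional horizontal subgroup, that is, an abelian subalgebra of $V_1$. The map $(w,v)\mapsto wv$ is triangular with respect to the layers, so it has constant Jacobian on $\W\times\LL$. We write $P_\W(wv):=w$.

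\subsection{Known results}

We will use the following five statements.

\emph{Projections} (\cite[Proposition 2.8]{AM}, \cite{FS}). For $\W$ and $\LL$ as above, $\cS^{Q-k}\llcorner\W$ is a Haar measure and
\begin{equation}\label{eq:proj}
\cS^{Q-k}(P_\W(A))\lesssim\cS^{Q-k}(A)\qquad\text{for every Borel set }A\subseteq\G .
\end{equation}

\emph{Eilenberg's inequality} (\cite[2.10.25]{Federer}). If $f:(\G,d)\to\R^k$ is Lipschitz and $A$ is Borel, then
\begin{equation}\label{eq:eil}
\int^*_{\R^k}\cS^{Q-k}(A\cap f^{-1}(y))\,dy\lesssim\cL^n(A).
\end{equation}

\emph{Energies} (\cite[Chapter 8]{Mattila}). The energy $I_s(\mu):=\iint|p-q|^{-s}d\mu\,d\mu$ is lower semicontinuous under weak convergence. If $I_s(\mu)<\infty$, then $\mu$ vanishes on every set of Euclidean dimension less than $s$.

\emph{The Ball-Box theorem} (\cite{NSW}, \cite[Chapter 2]{Jean}). Consider finitely many smooth bracket-generating vector fields on a compact connected manifold of dimension $\nu$. Their Carnot--Carath\'eodory distance $\rho$ induces the manifold topology. Suppose that, for every $j$, the span of the brackets of length at most $j$ has constant dimension near $u_0$. Let $Z_1,\dots,Z_\nu$ be brackets, of lengths $\ell_1\le\dots\le\ell_\nu$, that form a basis adapted to this flag at $u_0$. Put $\Phi_u(x):=\exp(\sum_jx_jZ_j)(u)$ and $\mathrm{Box}(r):=\{|x_j|\le r^{\ell_j}\text{ for all }j\}$. Then, for $u$ near $u_0$, the maps $\Phi_u$ are uniformly bi-Lipschitz on a fixed neighbourhood of $0$, and there are $C,r_0>0$ independent of $u$ such that
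\begin{equation}\label{eq:bb}
\Phi_u(\mathrm{Box}(r/C))\subseteq B_\rho(u,r)\subseteq\Phi_u(\mathrm{Box}(Cr))\qquad\text{for }0<r<r_0 .
\end{equation}

\emph{Whitney's theorem} (\cite{VP}), in a special case. Let $K\subseteq\G$ be compact, $\alpha\in(0,1]$, and let $\lambda:V_1\to\R$ be linear, with $|\lambda((p^{-1}q)_1)|\lesssim d(p,q)^{1+\alpha}$ for all $p,q\in K$. Then there is $f:\G\to\R$ of class $\CH$ such that $f=0$ and $\nH f=\lambda$ on $K$.

\medskip
We also need an elementary lemma on Falconer's singular value function \cite{Falconer}.

\begin{lemma}\label{lem:box}
Let $R:=\prod_{j=1}^\nu[-\lambda_j,\lambda_j]$ with $\lambda_1\geq\dots\geq\lambda_\nu>0$. Let $m<s\le m+1\le\nu$, with $m\geq0$ an integer, and set $\Lambda^s(R):=\lambda_1\cdots\lambda_m\lambda_{m+1}^{s-m}$. Then
\begin{itemize}
\item[(i)] $R$ is covered by cubes $C_l$ of side $\lambda_{m+1}$ with $\sum_l(\operatorname{diam}C_l)^s\lesssim\Lambda^s(R)$;
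\item[(ii)] if $s<m+1$, then $\int_R|z|^{-s}dz\lesssim\lambda_1\cdots\lambda_\nu/\Lambda^s(R)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), a constant times $\prod_{j\le m}(\lambda_j/\lambda_{m+1})$ cubes suffice. For (ii), integrating the first $m$ variables over all of $\R^m$ gives at most $C|z_{m+1}|^{m-s}$. Integrating the remaining variables gives $C\lambda_{m+1}^{m+1-s}\lambda_{m+2}\cdots\lambda_\nu$.
\end{proof}

\section{From surface measures to reference measures}\label{sec:proj}

In this section we control the intrinsic surface measure in the three situations that we will meet. We begin with the splitting projection.

\begin{proposition}\label{prop:split}
Let $\Sigma$ be a $C^1_{\mathrm H}$-surface of codimension $k$ with complemented tangent subgroups. Then $\cS^{Q-k}$ is finite on the compact subsets of $\Sigma$.
\end{proposition}
\begin{proof}
By translation it suffices to work near $0\in\Sigma$. Let $f$ define $\Sigma$ there, and let $\LL$ be a complement of the tangent subgroup $\W$ at $0$. Then $\nH f(0)$ is injective on $\LL$. Choose Euclidean balls $A\subseteq\W$ and $B\subseteq\LL$ centred at $0$, so small that
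\[
|\nH f(q)v-\nH f(0)v|\le\tfrac12|\nH f(0)v|\qquad\text{for }q\in A\cdot B,\ v\in\LL .
\]
Segments in a coset $w\LL$ are horizontal, so $|f(wv)-f(w\tilde v)|\gtrsim|v-\tilde v|$ for $w\in A$ and $v,\tilde v\in B$. Fubini's theorem along the fibres of $P_\W$ gives $\cL^n(\{q\in A\cdot B:|f(q)|\le t\})\lesssim t^k$. On a ball of radius $r$ centred on $\Sigma$ we have $|f|\lesssim r$. Hence a family of disjoint balls of radius $r$, centred on $\Sigma$ near $0$, has at most $Cr^{k-Q}$ elements. Doubling the balls of a maximal family gives the claim.
\end{proof}

For spheres we project along the orbits of the dilations. Note that $\theta$ is a homeomorphism from $S_N$ onto $\Sp$, with inverse $\Psi_N(u):=\delta_{1/N(u)}u$.

\begin{proposition}\label{prop:radial}
Let $N$ be a homogeneous norm. Then $\cS^{Q-1}(S_N)>0$, and
\[
\cS^{Q-1}(A)\lesssim\HE^{n-1}(\theta(A))\qquad\text{for every Borel set }A\subseteq S_N .
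\]
\end{proposition}
\begin{proof}
Let $\widehat A:=\{\delta_rp:p\in A,\ 1\le r\le2\}$. Polar coordinates give $\cL^n(\widehat A)\lesssim\HE^{n-1}(\theta(A))$. For $1\le r\le2$ we have $\widehat A\cap\{N=r\}=\delta_rA$, and this set has measure $r^{Q-1}\cS^{Q-1}(A)$. Since $N$ is Lipschitz with respect to $d$, the inequality follows from \eqref{eq:eil}.

Now split $\G=\W\cdot\LL$ with $\LL$ a horizontal line. If $w\in\W$ and $N(w)<1$, the line $w\LL$ meets $S_N$. Thus $P_\W(S_N)$ contains an open subset of $\W$, and \eqref{eq:proj} gives $\cS^{Q-1}(S_N)>0$.
\end{proof}

When the tangent subgroups have no complement, there is no splitting projection. We then treat all the level sets at once.

\begin{proposition}\label{prop:fibres}
Let $f:(\G,d)\to\R^k$ be Lipschitz, and let $\Omega$ be a bounded open set with $f_*(\cL^n\llcorner\Omega)\ll\cL^k$. Disintegrate $\cL^n\llcorner\Omega=\int\mu_y\,dy$, where $\mu_y$ is a finite measure concentrated on $\Omega\cap f^{-1}(y)$. Then, for almost every $y$,
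\[
\cS^{Q-k}(A\cap\Omega\cap f^{-1}(y))\lesssim\mu_y(A)\qquad\text{for every Borel set }A .
\]
\end{proposition}
\begin{proof}
Let $O$ be open and $T\subseteq\R^k$ Borel. By \eqref{eq:eil} applied to $O\cap\Omega\cap f^{-1}(T)$,
\[
\int_T^*\cS^{Q-k}(O\cap\Omega\cap f^{-1}(y))\,dy\le C\int_T\mu_y(O)\,dy .
\]
Since $T$ is arbitrary, the claim holds for $A=O$ and almost every $y$. Discarding one null set, it holds for all finite unions of elements of a countable base. It extends to all open sets by monotone limits, and to Borel sets by the outer regularity of $\mu_y$.
\end{proof}

\section{From the two-sided step to the dimension of spheres}\label{sec:spheres}

Let $U$ be the set of points $p\notin V_1$ at which each of the functions $\dim F_1,\dots,\dim F_\kappa$ attains its maximum. The spaces $F_j(p)$ are spanned by polynomial vector fields, so $\G\setminus U$ is a proper algebraic set. Moreover $U$ is dilation invariant, because $d\delta_\lambda$ maps $F_j(p)$ onto $F_j(\delta_\lambda p)$. In particular $\HE^{n-1}(\Sp\setminus U)=0$. For $p\in U$ we have $F_j(p)=T_p\G$ if and only if $j\geq\sigma$.

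\subsection{H\"older regularity of homogeneous norms}

The case $\sigma=1$ of the next statement is in \cite{LDNG}.

\begin{proposition}\label{prop:holder}
Every homogeneous norm $N$ is locally $1/\sigma$-H\"older on $U$ with respect to the Euclidean distance.
\end{proposition}
\begin{proof}
For $q\in\G$ consider the map
\[
\Theta_q(a,b,\lambda):=\delta_{e^\lambda}(a\cdot q\cdot b),\qquad(a,b,\lambda)\in W_\sigma\times W_\sigma\times\R .
\]
Its differential at the origin has image $F_\sigma(q)$. Fix $p\in U$. By the implicit function theorem, any two points $q,\tilde q$ close to $p$ satisfy $\tilde q=\Theta_q(a,b,\lambda)$ for some parameters with $|a|+|b|+|\lambda|\lesssim|q-\tilde q|$. For small $a\in W_\sigma$ we have $N(a)\lesssim|a|^{1/\sigma}$. Therefore $|N(\tilde q)-N(q)|\lesssim|\lambda|+N(a)+N(b)\lesssim|q-\tilde q|^{1/\sigma}$.
\end{proof}

\subsection{Perturbations of a norm}

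The function $N_0$ is the norm of Hebisch and Sikora \cite{HS}. We need the following quantitative form of their theorem.

\begin{lemma}\label{lem:margin}
The function $N_0$ is a homogeneous norm. Moreover, there is $c_0>0$ such that, for all $a,b\in\G$,
\begin{equation}\label{eq:margin}
N_0(a)+N_0(b)-N_0(ab)\geq c_0\min\{N_0(a),N_0(b)\}\,\max\{\chi(a),\chi(b),\chi(ab)\}^2 .
\end{equation}
\end{lemma}
\begin{proof}
It suffices to prove \eqref{eq:margin} for $a,b\ne0$. By homogeneity we may assume that $a=\delta_tx$ and $b=\delta_{\bar t}\,y$, with $x,y\in\Sp$ and $t+\bar t=1$. Let $z:=ab$ and
\[
\Delta^2:=|x_1-y_1|^2+|x'|^2+|y'|^2 .
\]
We have $|a'|\le t^2|x'|$, $|b'|\le\bar t^{\,2}|y'|$ and $|b|\le\bar t$. Since
\[
[a,b]=t\bar t\,[x_1,y_1-x_1]+t[x_1,b']+[a',b],
\]
\eqref{eq:small} gives $|z-a-b|\le\frac12t\bar t\,(|x_1-y_1|+|y'|+|x'|)\le t\bar t\Delta$. Hence
\[
|z'|\le t^2|x'|+\bar t^{\,2}|y'|+2t\bar t\,\frac\Delta2\le\Delta .
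\]
The weights $t^2$, $\bar t^{\,2}$ and $2t\bar t$ add up to one, so convexity yields
\[
|z'|^2\le t^2|x'|^2+\bar t^{\,2}|y'|^2+\tfrac12t\bar t\Delta^2 .
\]
On the first layer, $|z_1|^2=t|x_1|^2+\bar t|y_1|^2-t\bar t|x_1-y_1|^2$. Adding the two expressions and using $|x|=|y|=1$, we get
\[
|z|^2\le1-\tfrac12t\bar t\Delta^2 .
\]
For $|z|\le1$ one has $N_0(z)^\kappa\le|z|$. Consequently
\[
1-N_0(z)\geq\frac{t\bar t\Delta^2}{4\kappa}\geq\frac{\min\{t,\bar t\}\Delta^2}{8\kappa}.
\]
Clearly $\chi(a),\chi(b)\le\Delta$. If $N_0(z)\geq1/2$, then $\chi(z)\le2^\kappa|z'|\le2^\kappa\Delta$, and \eqref{eq:margin} follows. If $N_0(z)<1/2$, the left-hand side of \eqref{eq:margin} is at least $1/2$, and the inequality holds because $\chi\le1$.
\end{proof}

\begin{proposition}\label{prop:perturb}
Let $\psi:\G\to\R$ satisfy $\psi(\delta_\lambda p)=\lambda\psi(p)$ and $\psi(p^{-1})=\psi(p)$. Suppose that $\psi$ vanishes on $\{\chi\le\chi_0\}$ for some $\chi_0>0$, and that
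\begin{equation}\label{eq:lip}
|\psi(pq)-\psi(p)|\le LN_0(q)\qquad\text{for all }p,q\in\G .
\end{equation}
If $0<\eta\le\min\{1,c_0\chi_0^2\}/(2L)$, then $N:=N_0+\eta\psi$ is a homogeneous norm and $N_0/2\le N\le2N_0$.
\end{proposition}
\begin{proof}
Taking $p=0$ in \eqref{eq:lip} gives $|\psi|\le LN_0$, and hence the two bounds. By symmetry, \eqref{eq:lip} also gives $|\psi(pq)-\psi(q)|\le LN_0(p)$. Thus
\[
\psi(ab)-\psi(a)-\psi(b)\le2L\min\{N_0(a),N_0(b)\}.
\]
If $\psi$ vanishes at $a$, $b$ and $ab$, the triangle inequality for $N$ is the one for $N_0$. Otherwise the maximum in \eqref{eq:margin} exceeds $\chi_0$, and the margin in \eqref{eq:margin} absorbs $\eta$ times the error above.
\end{proof}

\subsection{The geometry of the space of orbits}

Let $X_1,\dots,X_{2n_1}$ be the left-invariant and the right-invariant fields associated with an orthonormal basis of $V_1$. The fields $N_0X_i$ are smooth on $\G\setminus\{0\}$ and dilation invariant. Therefore $\theta$ maps them to smooth fields $Y_i$ on $\Sp$.

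\begin{lemma}\label{lem:flag}
At $u\in\Sp$, the brackets of the $Y_i$ of length at most $j$ span $d\theta(F_j(u))$, which has dimension $\dim F_j(u)-1$. In particular the $Y_i$ are bracket generating, and the Ball-Box theorem applies at every $u_0\in\Sp\cap U$, with $\nu=n-1$ and $\ell_{n-1}=\sigma$.
\end{lemma}
\begin{proof}
Let $\mathcal F_j$ be the module over $C^\infty(\G\setminus\{0\})$ generated by $E$ and by the left- and right-invariant fields associated with $W_j$. Left-invariant fields commute with right-invariant ones. If $X$ is a field of either kind associated with a vector of $V_l$, then $[E,X]=-lX$. Since $[V_1,V_l]=V_{l+1}$, we get $\mathcal F_{j+1}=\mathcal F_j+[\mathcal F_1,\mathcal F_j]$.

The module $\mathcal F_1$ is also generated by $E$ and the fields $N_0X_i$, which commute with $E$. By induction, $\mathcal F_j$ is generated by $E$ and the brackets of the $N_0X_i$ of length at most $j$. It remains to apply $d\theta$, whose kernel is $\R E$.
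\end{proof}

Let $\rho$ be the Carnot--Carath\'eodory distance on $\Sp$ defined by the $Y_i$. The inversion $p\mapsto-p$ exchanges left- and right-invariant fields up to sign, preserves $N_0$ and commutes with $\theta$. Hence $u\mapsto-u$ is an isometry of $(\Sp,\rho)$.

\begin{lemma}\label{lem:extend}
Let $g:(\Sp,\rho)\to\R$ be Lipschitz, and set $\psi(\delta_ru):=rg(u)$ and $\psi(0):=0$. Then \eqref{eq:lip} holds with $L\lesssim\sup|g|+\operatorname{Lip}(g)$.
\end{lemma}
\begin{proof}
Join $p$ to $pq$ by a horizontal curve $\gamma$ of unit speed and of length $\lesssim N_0(q)$. Since $N_0$ is a homogeneous norm, $N_0\circ\gamma$ is Lipschitz with a uniform constant. Where $\gamma\ne0$, the curve $\theta\circ\gamma$ is tangent to the $Y_i$, with speed at most $1/N_0(\gamma)$. Hence $\psi\circ\gamma=(N_0\circ\gamma)(g\circ\theta\circ\gamma)$ is locally Lipschitz there, with derivative $\lesssim\sup|g|+\operatorname{Lip}(g)$. Finally, $\psi\circ\gamma$ is continuous and vanishes where $\gamma=0$, so the same Lipschitz bound holds on the whole curve.
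\end{proof}

\subsection{Random norms}

From now on $r_i:=2^{-i}$. Fix $u_0\in\Sp\cap U$. Choose an open neighbourhood $O'$ of $u_0$ in $\Sp$ such that \eqref{eq:bb} holds for $u\in O'$, $\inf_{O'}\chi>0$ and $O'\cap(-O')=\emptyset$. Let $O\Subset O'$ be a smaller open neighbourhood. Fix $i_0\geq1$ so large that $8r_{i_0}<r_0$ and $B_\rho(x,2r_{i_0})\subseteq O'$ for every $x\in O$.

For $i\geq i_0$ let $\mathcal X_i$ be a maximal $r_i$-separated subset of $(O,\rho)$. For $x\in\mathcal X_i$ put
\[
b_{i,x}:=\max\{0,\min\{1,2-\rho(x,\cdot)/r_i\}\}.
\]
By \eqref{eq:bb}, small balls of comparable radii centred in $O$ have comparable volumes. So, for fixed $i$, the supports of the $b_{i,x}$ have overlap bounded independently of $i$. Let $\xi_{i,x}$ be independent random variables, uniformly distributed in $[-1,1]$, and define
\[
g(u):=\sum_{i\geq i_0}\frac{r_i}{i^2}\sum_{x\in\mathcal X_i}\xi_{i,x}\big(b_{i,x}(u)+b_{i,x}(-u)\big).
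\]
The $i$-th term is $Ci^{-2}$-Lipschitz with respect to $\rho$. Thus $g$ is even, vanishes outside $O'\cup(-O')$, and is bounded and Lipschitz with constants that do not depend on the $\xi_{i,x}$. By Lemma \ref{lem:extend} and Proposition \ref{prop:perturb}, there is a deterministic $\eta>0$ such that, for \textbf{every} outcome,
\begin{equation}\label{eq:NO}
N_O(\delta_ru):=r(1+\eta g(u))
\end{equation}
defines a homogeneous norm with $N_O\le2N_0$.

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
1. Let $N$ be the norm of $d$. In polar coordinates, $S_N\cap U$ is the graph of $1/N$ over $\Sp\cap U$. By Proposition \ref{prop:holder} this function is locally $1/\sigma$-H\"older. A compact piece of its graph is therefore covered by $C\delta^{-(n-1)}\delta^{1/\sigma-1}$ Euclidean balls of radius $\delta$, and it is a Lipschitz graph if $\sigma=1$. The set $S_N\setminus U$ lies in a proper algebraic set, and hence in finitely many submanifolds of dimension at most $n-1$. This proves item 1.

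2. It suffices to find a homogeneous norm $N$, with $\|\cdot\|\le N\le(1+\varepsilon)\|\cdot\|$, such that the measure
\[
\mu:=(\Psi_N)_*(\HE^{n-1}\llcorner\Sp)
\]
vanishes on all sets of Euclidean dimension less than $n-1/\sigma$. Indeed, $\mu$ is a nonzero measure on $S_N$, so item 1 gives $\dimE S_N=n-1/\sigma$. The other assertions follow from Proposition \ref{prop:radial}. If $\sigma=1$ we can take $N=\|\cdot\|$, because $\theta$ is Lipschitz on $S_N$. From now on we assume $\sigma\geq2$.

Cover $\Sp\cap U$ by countably many sets $O_1,O_2,\dots$ as above, and let $N_{O_l}$ be independent random norms as in \eqref{eq:NO}. For a small deterministic $c>0$, the function
\[
N:=\|\cdot\|+c\sum_{l\geq1}2^{-l}N_{O_l}
\]
is a homogeneous norm between $\|\cdot\|$ and $(1+\varepsilon)\|\cdot\|$. Since polar coordinates are bi-Lipschitz on compact sets,
\begin{equation}\label{eq:graph}
|\Psi_N(u)-\Psi_N(v)|\gtrsim|u-v|+|N(u)-N(v)|\qquad\text{for }u,v\in\Sp .
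\end{equation}

Fix $O=O_l$ and $s\in(n-1,n-1/\sigma)$; the constants below may depend on them. Let $u,v\in O$ satisfy $4r_i<\rho(u,v)\le8r_i$ with $i\geq i_0$. Choose $x\in\mathcal X_i$ with $\rho(x,u)\le r_i$. Then $b_{i,x}(u)=1$, while $b_{i,x}$ vanishes at $v$, $-u$ and $-v$. Hence, conditionally on all the variables other than $\xi_{i,x}$, the difference $N(u)-N(v)$ is uniformly distributed in an interval of length $\approx r_i/i^2$. By \eqref{eq:graph},
\[
\mathbb E\,|\Psi_N(u)-\Psi_N(v)|^{-s}\lesssim\frac{i^2}{r_i}\int_\R(|u-v|+|\tau|)^{-s}d\tau\lesssim\frac{i^2}{r_i}|u-v|^{1-s}.
\]
We now use \eqref{eq:bb} and Lemma \ref{lem:box}(ii), with exponent $s-1\in(n-2,n-1)$. By Lemma \ref{lem:flag} the shortest side of the box is $\approx r_i^\sigma$, and so
\[
\int_{B_\rho(u,8r_i)}|u-v|^{1-s}\,d\HE^{n-1}(v)\lesssim\int_{\mathrm{Box}(8Cr_i)}|z|^{1-s}dz\lesssim r_i^{\sigma(n-s)}.
\]
The pairs with $\rho(u,v)>8r_{i_0}$ are at Euclidean distance bounded from below. Summing over $i$, we obtain
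\[
\mathbb E\,I_s\big(\mu\llcorner\Psi_N(O)\big)\lesssim1+\sum_{i\geq i_0}i^2r_i^{\sigma(n-s)-1}<\infty ,
\]
because $\sigma(n-s)>1$. Almost surely, then, these energies are finite for every $l$ and every rational $s\in(n-1,n-1/\sigma)$. Since the sets $O_l$ cover almost all of $\Sp$, any such outcome gives the desired norm.

The last assertion of the theorem follows from items 1 and 2, since a Euclidean rectifiable set has Euclidean dimension at most $n-1$.
\end{proof}

\section{From intrinsic regularity to the dimension of surfaces}

In this section $k$ and $\alpha$ are fixed, and $\varphi$ and $D$ are as in \eqref{eq:D}. Given a surjective linear map $M:V_1\to\R^k$ and $z\in\G$, we denote by $z^\perp$ the component of $z_1$ orthogonal to $\ker M$. For $r\le1$, the set
\begin{equation}\label{eq:plate}
\{z\in\G:\|z\|\le Cr,\ |z^\perp|\le Cr^{1+\alpha}\}
\end{equation}
is contained, in suitable orthonormal coordinates, in a box $R_r$ with sides $\approx r^{\omega_1},\dots,r^{\omega_n}$. This box satisfies
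\begin{equation}\label{eq:Rr}
\cL^n(R_r)\approx r^{Q+k\alpha},\qquad\Lambda^s(R_r)\approx r^{\varphi(s)} .
\end{equation}

\subsection{The upper bound}\label{sub:upper}

\begin{proof}[Proof of item 1 of Theorem \ref{thm:surfaces}]
It suffices to consider a compact set $K\subseteq\Sigma$ near which $\Sigma$ is defined by a single function $f$. Let $p\in K$ and take $M=\nH f(p)$. By \eqref{eq:taylor}, for small $r$ the set $p^{-1}(K\cap B(p,r))$ is contained in \eqref{eq:plate}. Left translations by points of $K$ are uniformly Lipschitz on bounded sets for the Euclidean distance. Thus Lemma \ref{lem:box}(i) and \eqref{eq:Rr}, applied to each ball of a covering centred on $K$, give
\begin{equation}\label{eq:compare}
\HE^s(K)\lesssim\cS^{\varphi(s)}(K)\qquad\text{for }0<s\le n .
\end{equation}

Next we show that $\cS^h(K)=0$ for $h>Q-k$. This is known \cite{Koz}, and we include the short proof. Fix $\epsilon\in(0,1)$. If $r$ is small enough, every $z\in p^{-1}(K\cap B(p,r))$ satisfies $|z^\perp|\le\epsilon r$. The intrinsic $\epsilon r$-neighbourhood of this set is contained in $\{\|z\|\le2r,\ |z^\perp|\le C\epsilon r\}$, which has volume $\lesssim\epsilon^kr^Q$. So $K\cap B(p,r)$ is covered by at most $C_1\epsilon^{k-Q}$ balls of radius $\epsilon r$ centred on $K$, where $C_1$ does not depend on $\epsilon$. Choosing $\epsilon$ with $C_1\epsilon^{k-Q+h}<1$ and iterating, we get $\cS^h(K)=0$. By \eqref{eq:compare}, $\dimE K\le D$.

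If the tangent subgroups are complemented, then Proposition \ref{prop:split} and \eqref{eq:compare} give $\HE^D(K)<\infty$. Suppose in addition that $\alpha=0$. For small $r<\epsilon$, the $k$ sides of the box that correspond to $z^\perp$ can be taken $\approx\epsilon r$. Since $\varphi(n_1-k)=n_1-k<Q-k$, we have $D>n_1-k$. Hence $\Lambda^D$ gains the factor $\epsilon^c$, with $c:=\min\{k,D-n_1+k\}>0$. It follows that $\HE^D(K)\lesssim\epsilon^c\cS^{Q-k}(K)$ for every $\epsilon$, and so $\HE^D(K)=0$.
\end{proof}

\subsection{Random level sets}\label{sub:lower}

Fix a smooth function $b:\G\to[0,1]$ with $b=1$ on $B(0,1)$ and $b=0$ outside $B(0,2)$. For $i\geq1$ let now $\mathcal X_i$ be a maximal $r_i$-separated subset of $(\G,d)$. Let $\xi_{i,x}$ be independent and uniformly distributed in $[-1,1]^k$, and set
\[
f_i(p):=\frac{r_i^{1+\alpha}}{i^2}\sum_{x\in\mathcal X_i}\xi_{i,x}\,b\big(\delta_{1/r_i}(x^{-1}p)\big).
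\]
The supports have bounded overlap. Hence $f_i$ and its horizontal derivatives of order one and two are bounded by constant multiples of $i^{-2}r_i^{1+\alpha}$, $i^{-2}r_i^\alpha$ and $i^{-2}r_i^{\alpha-1}$, respectively. In particular
\[
|\nH f_i(p)-\nH f_i(q)|\lesssim i^{-2}r_i^\alpha\min\{1,d(p,q)/r_i\}\le i^{-2}d(p,q)^\alpha .
\]
Fix a surjective linear map $\pi:V_1\to\R^k$, and define
\[
f(p):=\pi(p_1)+\eta\sum_{j\geq1}f_j(p),\qquad f^{<i}(p):=\pi(p_1)+\eta\sum_{j<i}f_j(p).
\]
These functions are Lipschitz and of class $\CH$, with bounds independent of $i$ and of the outcome. We fix $\eta>0$ so small that their horizontal derivatives are everywhere within $\frac12\varsigma$ of $\pi$ in operator norm, where $\varsigma>0$ is the $k$-th singular value of $\pi$. Then every nonempty level set of $f$ is a closed $\CH$-surface of codimension $k$.

\begin{lemma}\label{lem:energy}
Let $\Omega$ be an open ball of radius $2$ in $(\G,d)$, and let $s\in(0,D)$ be a non-integer. For $t>0$ set
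\[
J_t:=t^{-k}\int_\Omega\int_\Omega\mathbf 1_{\{|f(p)-f(q)|\le t\}}|p-q|^{-s}\,dp\,dq .
\]
Then $\sup_{t>0}\mathbb E\,J_t<\infty$.
\end{lemma}
\begin{proof}
Let $p,q\in\Omega$ be distinct, and put $z:=p^{-1}q$. Then $|z|\lesssim|p-q|$, and $4r_i<\|z\|\le8r_i$ for some $i\geq1$. Set $M:=\nH f^{<i}(p)$ and $\tau:=\max\{t,r_i^{1+\alpha}\}$. Applying \eqref{eq:taylor} to $f^{<i}$, and using $\sum_{j\geq i}|f_j|\lesssim r_i^{1+\alpha}$, we find
\[
|f(q)-f(p)-Mz_1|\lesssim r_i^{1+\alpha}.
\]
So the event $|f(p)-f(q)|\le t$ implies the event $\mathcal E:=\{|z^\perp|\le C\tau\}$, where $z^\perp$ is defined through $M$. The event $\mathcal E$ depends only on the variables $\xi_{j,x}$ with $j<i$.

Choose $x\in\mathcal X_i$ with $d(x,p)\le r_i$. The corresponding bump equals $1$ at $p$ and $0$ at $q$. Conditionally on all the variables other than $\xi_{i,x}$, the vector $f(p)-f(q)$ is therefore uniformly distributed in a cube of side $2\eta i^{-2}r_i^{1+\alpha}$. We use this when $t<r_i^{1+\alpha}$, and the inclusion in $\mathcal E$ alone otherwise. In both cases
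\[
t^{-k}\,\mathbb P\big(|f(p)-f(q)|\le t\big)\lesssim i^{2k}\tau^{-k}\,\mathbb P(\mathcal E).
\]

We now integrate in $z$, keeping $p$, $i$ and the outcome fixed. Substitute $z^\perp=(\tau/r_i^{1+\alpha})\tilde z^\perp$, leaving the other coordinates unchanged. Then $|z|\geq|\tilde z|$, and so
\[
\tau^{-k}\int_{\{\|z\|\le8r_i,\ |z^\perp|\le C\tau\}}|z|^{-s}dz\le r_i^{-k(1+\alpha)}\int_{R_{r_i}}|\tilde z|^{-s}d\tilde z\lesssim r_i^{Q-k-\varphi(s)},
\]
by Lemma \ref{lem:box}(ii) and \eqref{eq:Rr}. The change of variables $q=pz$ preserves $\cL^n$, so Tonelli's theorem gives
\[
\mathbb E\,J_t\lesssim\sum_{i\geq1}i^{2k}r_i^{Q-k-\varphi(s)} .
\]
The series converges because $\varphi(s)<\varphi(D)=Q-k$.
\end{proof}

\begin{proof}[Proof of item 2 of Theorem \ref{thm:surfaces}]
Cover $\G$ by countably many open balls $\Omega$ of radius $2$. By Lemma \ref{lem:energy} and Fatou's lemma, we can fix an outcome such that $\liminf_jJ_{2/j}<\infty$ for each of these balls and each rational non-integer $s\in(0,D)$.

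Fix $\Omega$ and $s$. Let $c_kt^k$ be the volume of a ball of radius $t$ in $\R^k$, and set
\[
\mu_{y,t}:=(c_kt^k)^{-1}\cL^n\llcorner\{p\in\Omega:|f(p)-y|\le t\}.
\]
Integrating first in $y$, and using that $|p-q|$ is bounded on $\Omega\times\Omega$, we find
\begin{equation}\label{eq:avg}
\int\mu_{y,t}(\G)^2\,dy\lesssim\int I_s(\mu_{y,t})\,dy\lesssim J_{2t}.
\end{equation}
The functions $y\mapsto\mu_{y,t}(\G)$ are mollifications of $f_*(\cL^n\llcorner\Omega)$. By \eqref{eq:avg} they are bounded in $L^2$ along a sequence $t\to0$, so this measure is absolutely continuous.

Let $\mu_y^\Omega$ be the measures of Proposition \ref{prop:fibres}. Then $\mu_{y,t}$ is the average of $\mu^\Omega_{\tilde y}$ over $|\tilde y-y|\le t$. Lebesgue's differentiation theorem, applied to a countable dense family of test functions, shows that $\mu_{y,t}\rightharpoonup\mu_y^\Omega$ for almost every $y$. By lower semicontinuity, Fatou's lemma and \eqref{eq:avg}, we get $\int I_s(\mu_y^\Omega)\,dy<\infty$.

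Since $\int\mu_y^\Omega(\G)\,dy=\cL^n(\Omega)>0$, we can choose $y$ with the following three properties: all the energies $I_s(\mu_y^\Omega)$ are finite, the conclusion of Proposition \ref{prop:fibres} holds for every $\Omega$, and $\mu_y^\Omega\ne0$ for some $\Omega$. Let $\Sigma:=f^{-1}(y)$. Every $\mu_y^\Omega$ vanishes on the sets of Euclidean dimension less than $D$, and hence so does $\cS^{Q-k}\llcorner\Sigma$. Since one of the $\mu_y^\Omega$ is nonzero, $\dimE\Sigma\geq D$. Equality holds by item 1.

Finally, suppose that $\LL\cong\R^k$ is a horizontal subgroup. Take for $\pi$ the orthogonal projection of $V_1$ onto $\LL$, so that $\varsigma=1$, and let $\W:=\ker\pi\oplus V_2\oplus\dots\oplus V_\kappa$. Then $\nH f$ is invertible on $\LL$, so $\LL$ is a complement of every tangent subgroup of $\Sigma$. For $w\in\W$, the map $v\mapsto f(wv)$ on $\LL$ is the identity plus a contraction, and hence it is onto. Thus $P_\W(\Sigma)=\W$, and \eqref{eq:proj} gives $\cS^{Q-k}(\Sigma)>0$.
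\end{proof}

\subsection{The critical measure}\label{sub:critical}

Energy estimates do not reach the critical exponent, so the last construction is deterministic. It combines two known devices. One is a self-affine zigzag in the spirit of Kiesswetter \cite{Kie}; related functions of Rajala are used in \cite{MM}. The other is a sum of sawtooth functions on a Cantor set of positive measure, as in \cite{Alberti,Balogh}; compare also the Cantor sets of \cite{DFO}.

\begin{lemma}\label{lem:zigzag}
Let $\gamma\in(0,1)$. There is a $\gamma$-H\"older function $\zeta=\sum_{j\geq0}e_j$ on $[0,1]$ such that $|e_j|\lesssim3^{-\gamma j}$, $\operatorname{Lip}(e_j)\lesssim3^{(1-\gamma)j}$, and
\begin{equation}\label{eq:occ}
\cL^1(\{u\in I:\zeta(u)\in J\})\lesssim\delta^{2-\gamma}\qquad\text{for all intervals $I,J$ of length at most }\delta\le1 .
\end{equation}
\end{lemma}
\begin{proof}
Let $m_j:=\lfloor\gamma j\rfloor$ and $\zeta_0(u):=u$. We build continuous functions $\zeta_j$ that map each triadic interval $I$ of length $3^{-j}$ affinely onto an interval of length $3^{-m_j}$. If $m_{j+1}=m_j+1$, let $\zeta_{j+1}:=\zeta_j$. If $m_{j+1}=m_j$, let $\zeta_{j+1}$ run through $\zeta_j(I)$ forwards, backwards and forwards on the three thirds of $I$. The functions $e_0:=\zeta_0$ and $e_j:=\zeta_j-\zeta_{j-1}$ satisfy the required bounds, so $\zeta_j$ converges uniformly to some $\zeta$.

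The later steps change neither the image of $I$ nor the push-forward of $\cL^1\llcorner I$. Hence $\zeta(I)\subseteq\zeta_j(I)$, which gives the H\"older bound. Moreover $\zeta_*(\cL^1\llcorner I)$ has density at most $3^{m_j-j}\le3^{-(1-\gamma)j}$. Choosing $3^{-j}\approx\delta$ gives \eqref{eq:occ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
We use coordinates in which $(x,y,t)\cdot(\tilde x,\tilde y,\tilde t)=(x+\tilde x,y+\tilde y,t+\tilde t+x\tilde y)$. They differ from the exponential ones by a polynomial diffeomorphism, so this does not affect the statement. Writing $\Delta$ for the increment from $p$ to $q$, and $x_p$ for the first coordinate of $p$, we have
\[
d(p,q)\approx|\Delta x|+|\Delta y|+|\Delta t-x_p\Delta y|^{1/2}.
\]

Let $\gamma:=(1+\alpha)/2$ and $\lambda_j:=3^{-j/2}$. The functions of Lemma \ref{lem:zigzag} satisfy $|e_j|\lesssim\lambda_j^{1+\alpha}$ and $\operatorname{Lip}(e_j)\lesssim\lambda_j^{\alpha-1}$. Since $\sum_j\lambda_j^{\alpha/2}<\infty$, for a small $c>0$ the compact set
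\[
Y:=\{y\in[0,1]:\operatorname{dist}(y,\lambda_j\mathbb Z)\geq c\lambda_j^{1+\alpha/2}\text{ for every }j\geq0\}
\]
has positive measure. The sawtooth functions $\{y\}_j:=y-\lambda_j\lfloor y/\lambda_j\rfloor$ are continuous on $Y$. For $(y,u)\in Y\times[0,1]$ set
\[
T(y,u):=u+\eta\sum_{j\geq0}e_j(u)\{y\}_j,\qquad\Gamma(y,u):=(\eta\zeta(u),y,T(y,u)),
\]
and let $K:=\Gamma(Y\times[0,1])$, which is compact. Since $\sum_j\lambda_j\operatorname{Lip}(e_j)<\infty$, we can fix $\eta>0$ such that
\begin{equation}\label{eq:mono}
|T(y,\tilde u)-T(y,u)|\geq\tfrac12|\tilde u-u|\qquad\text{for all }y\in Y\text{ and }u,\tilde u\in[0,1].
\end{equation}

Let $p=\Gamma(y,u)$ and $q=\Gamma(\tilde y,\tilde u)$, and put $A_j:=\{\tilde y\}_j-\{y\}_j-\Delta y$. We always have $|A_j|\le\lambda_j+|\Delta y|$. If $A_j\ne0$, then a point of $\lambda_j\mathbb Z$ separates $y$ from $\tilde y$, and so $c\lambda_j^{1+\alpha/2}\le|\Delta y|$. Therefore
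\[
|T(\tilde y,u)-T(y,u)-x_p\Delta y|=\eta\Big|\sum_je_j(u)A_j\Big|\lesssim\sum_{\lambda_j\le|\Delta y|}\lambda_j^{1+\alpha}|\Delta y|+\sum_{c\lambda_j^{1+\alpha/2}\le|\Delta y|}\lambda_j^{2+\alpha}\lesssim|\Delta y|^2 .
\]
Together with \eqref{eq:mono}, this gives $|\tilde u-u|\lesssim|\Delta t-x_p\Delta y|+|\Delta y|^2\lesssim d(p,q)^2$. Hence
\[
|\Delta x|\lesssim|\tilde u-u|^\gamma\lesssim d(p,q)^{1+\alpha}.
\]
Whitney's theorem provides a function $f$ of class $\CH$ with $f=0$ and $\nH f=dx$ on $K$. So $K$ lies in the $\CH$-hypersurface $\{f=0,\ \nH f\ne0\}$. By item 1 of Theorem \ref{thm:surfaces} and \eqref{eq:values}, $\HE^{3-\gamma}(K)<\infty$.

Let $\mu$ be the push-forward under $\Gamma$ of the Lebesgue measure on $Y\times[0,1]$. Suppose that $\Gamma(y,u)$ lies in a given Euclidean ball of small radius $\delta$. Then $y$ lies in a fixed interval of length $2\delta$, and $\zeta(u)$ lies in a fixed interval of length $2\delta/\eta$. For each $y$, \eqref{eq:mono} confines $u$ to an interval of length $4\delta$. By \eqref{eq:occ}, the ball has $\mu$-measure $\lesssim\delta^{3-\gamma}$. The mass distribution principle gives $\HE^{3-\gamma}(K)>0$.
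\end{proof}

\section{Applications}\label{sec:appl}

Let us first verify \eqref{eq:values}. Since $\varphi(n)=Q+k\alpha$, the number $D$ is obtained by removing a total weight $k(1+\alpha)$ from the top of the list $\omega_1,\dots,\omega_n$. For $k=1$ this weight is at most $\omega_n=\kappa$, so $n-D=(1+\alpha)/\kappa$. In step 2 the list ends with $k$ entries equal to $1+\alpha$, followed by $n_2$ entries equal to $2$. Thus $n-D=k(1+\alpha)/2$ if $k(1+\alpha)\le2n_2$, and $n-D=n_2+k-2n_2/(1+\alpha)$ otherwise. This is \eqref{eq:values}.

In step 2 the two-sided step is also easy to compute.

\begin{corollary}\label{cor:step2}
Let $\G$ be a Carnot group of step 2. The spheres of all homogeneous distances on $\G$ are Euclidean rectifiable if and only if $[x,V_1]$ has codimension at most one in $V_2$ for some $x\in V_1$. Otherwise $\G$ carries a sphere of Euclidean dimension $n-1/2$. For the free group of step 2 and rank $m$, the second case occurs exactly when $m\geq4$.
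\end{corollary}
\begin{proof}
For $v\in V_1$ we have $dL_pv=v+\frac12[p_1,v]$ and $dR_pv=v-\frac12[p_1,v]$, while $E(p)=p_1+2p_2$. Hence $F_1(p)=V_1+[p_1,V_1]+\R p_2$. So $\sigma=1$ exactly under the stated condition, and $\sigma=2$ otherwise. In the free group, $\dim[x,V_1]=m-1$ for $x\ne0$, and $\dim V_2=m(m-1)/2$. The conclusion follows from Theorem \ref{thm:spheres}.
\end{proof}

In higher step, spheres can come arbitrarily close to full dimension.

\begin{corollary}
If $n>2\dim W_j+1$, then $\G$ carries a sphere of Euclidean dimension at least $n-1/(j+1)$. In particular, every filiform Carnot group of dimension $n\geq6$ carries a sphere that is not Euclidean rectifiable and has Euclidean dimension at least $n-2/(n-3)$.
\end{corollary}
\begin{proof}
Since $\dim F_j(p)\le2\dim W_j+1$, the assumption gives $\sigma\geq j+1$. In a filiform group $\dim W_j=j+1$ for $j\le\kappa$, so $n\le2\sigma+3$. We conclude by Theorem \ref{thm:spheres}.
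\end{proof}

\end{document}
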